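\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\a{\mathfrak a}\def\c{\mathfrak c}\def\g{\mathfrak g}\def\h{\mathfrak h}
\def\k{\mathfrak k}\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}
\def\UU{\mathcal U}\def\ZZ{\mathcal Z}\def\FF{\mathcal F}\def\DD{\mathcal D}\def\VV{\mathcal V}
\def\ad{\operatorname{ad}}\def\supp{\operatorname{supp}}\def\Cl{\operatorname{Cl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Harish-Chandra isomorphism for Kac--Moody supersymmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Harish-Chandra isomorphism for supersymmetric pairs with an Iwasawa decomposition, for every symmetrizable Kac--Moody superalgebra, of finite or infinite dimension. The image is cut out by explicit difference conditions attached to the real and imaginary restricted roots, and the critical level is included. We also show that the invariant distributions form the centralizer of the Laplacian, and we give a formula for the inverse isomorphism.
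\end{abstract}
\maketitle

\section{Introduction}

Harish-Chandra identified the invariant differential operators on a symmetric space with the Weyl group invariant polynomials on a Cartan subspace. For Lie superalgebras, the centre of the enveloping algebra was described by Sergeev, Kac and Gorelik \cite{Se,K84,G}, and symmetric superspaces were treated by Alldridge \cite{A}. Reif, Sahi, Serganova and Sherman recently found explicit equations for the image \cite[Thm.~1.1]{RSSS}. Their theorem concerns a finite-dimensional Kac--Moody superalgebra and a pair with an Iwasawa decomposition. It says that, besides Weyl group invariance, each singular restricted root imposes finitely many difference conditions.

In this paper we remove the hypothesis of finite dimension. Apart from Kac's work on the centre \cite{K84}, which corresponds to diagonal pairs, we know of no earlier result of this kind in infinite dimension, even for Lie algebras.

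\subsection{Invariant differential operators}
Let $\g$ be a symmetrizable Kac--Moody superalgebra. Let $\theta$ be an involution preserving the invariant form, with fixed subalgebra $\k$ and Iwasawa decomposition $\g=\k\oplus\a\oplus\n$; the precise assumption is \eqref{iw}. Write $\Delta\subset\a^*$ for the restricted roots, $Q$ for their span over $\Z$, and $Q_+$ for the monoid generated by the positive ones.

Already the Casimir operator is an infinite sum, so we use a completion, as in \cite{K84}. Let $\FF$ be the algebra of holomorphic functions on a nonempty open set $Y\subseteq\a^*$ with $Y+Q=Y$, or let $\FF=S(\a)$ and $Y=\a^*$. The \emph{completed distributions}
\[
\DD_\FF=\prod_{\nu\in Q_+}\UU(\n)_\nu\otimes\FF
\]
form an algebra, and a $\g$-module which completes $\FF\otimes_{S(\a)}\UU\g/(\UU\g)\k$. Put $\ZZ_\FF=\DD_\FF^{\,\k}$. The $\rho$-shifted Harish-Chandra projection is $hc(D)=D_0\in\FF$.

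Call $\alpha\in Q_+\setminus\{0\}$ \emph{primitive} if it is not a proper multiple in $Q$. Put $\g(\alpha)=\bigoplus_{j\in\Z}\g_{j\alpha}$ and $n_\alpha=\frac12\dim(\g_\alpha)_{\bar1}$. We divide the primitive roots into three types, and attach to each a set $R_\alpha$ of positive integers.
\begin{itemize}
\item[(I)] If $(\g_\alpha)_{\bar0}\ne0$ or $\dim\g(\alpha)=\infty$, then $R_\alpha=\{1,2,3,\dots\}$.
\item[(II)] If $\alpha$ is not of type I and $2\alpha\notin\Delta$, then $R_\alpha=\{1,\dots,n_\alpha\}$.
\item[(III)] If $\alpha$ is not of type I and $2\alpha\in\Delta$, then $R_\alpha=\{1,\dots,n_\alpha\}\cup\{n_\alpha+2,n_\alpha+4,\dots\}$.
\end{itemize}
The roots of type II are the singular roots of \cite{RSSS}. Let $J_\FF$ consist of the $f\in\FF$ such that, for every primitive root $\alpha$ and every $r\in R_\alpha$,
\begin{align}
&f(\lambda+r\alpha)=f(\lambda-r\alpha)\ \text{ whenever }(\lambda,\alpha)=0,&&\text{if }(\alpha,\alpha)\ne0;\label{c1}\\
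&\sum_{j=0}^r(-1)^j\binom rj f(\lambda+(r-2j)\alpha)\in(\lambda,\alpha)^r\FF,&&\text{if }(\alpha,\alpha)=0.\label{c2}
\end{align}

\begin{thm}\label{main}
The Harish-Chandra projection is an isomorphism of algebras $\ZZ_\FF\to J_\FF$.
\end{thm}

For example, take the Chevalley involution of $\widehat{\mathfrak{sl}}_2$ and $Y=\{(\lambda,\delta)\ne0\}$. Then $J_\FF$ contains every Weyl group invariant holomorphic function, such as $\cos\big(\pi(\lambda,\alpha_1)/(\lambda,\delta)\big)$. If instead $Y$ meets the critical level $(\lambda,\delta)=0$, then $\delta$ imposes conditions \eqref{c2} of all orders.

The image of the Casimir operator in $\DD_\FF$ is the \emph{Laplacian}
\[
L=q+\sum_{\beta\in\Delta^+}V_\beta,\qquad q(\lambda)=(\lambda,\lambda),
\]
where $V_\beta$ is the quadratic element of $\UU(\n)_{2\beta}$ defined in Section~\ref{s3}. Define divided differences with respect to $q$ by
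\[
f[\lambda_0,\dots,\lambda_p]=\sum_{i=0}^p f(\lambda_i)\prod_{j\ne i}\big(q(\lambda_i)-q(\lambda_j)\big)^{-1}.
\]

\begin{thm}\label{cent}
The algebra $\ZZ_\FF$ is the centralizer of $L$ in $\DD_\FF$. An element of $\ZZ_\FF$ with projection $f$ equals
\begin{equation}\label{Df}
D_f=\sum_{p\ge0}\ \sum_{\beta_1,\dots,\beta_p\in\Delta^+}V_{\beta_p}\cdots V_{\beta_1}\,f[\lambda_0,\dots,\lambda_p],\qquad \lambda_i=\lambda+2(\beta_1+\dots+\beta_i).
\end{equation}
\end{thm}

For $\dim\g<\infty$ and $\FF=S(\a)$ the completion adds no invariants, and Theorem~\ref{main} becomes \cite[Thm.~1.1]{RSSS}; see Corollary~\ref{fd}.

\subsection{Ghost distributions}
Polynomials in $J_\FF$ do not distinguish types I and III. Holomorphic functions do, and the gaps in $R_\alpha$ account for the ghost distributions of interlacing pairs. For these pairs we show that the ghost distributions are the products $e^hD$ with $D\in\ZZ_\FF$, for a fixed $h\in\a$. This extends the interlacing case of \cite[Thm.~1.2]{RSSS} to infinite dimension (Corollary~\ref{ghost}). We do not treat ghost distributions of other pairs, and we keep the Iwasawa assumption throughout.

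\subsection{Methods of proof}
The proof in \cite{RSSS} reflects each root to a simple one, and obtains surjectivity from the Chevalley restriction theorem \cite{AHZ,RSS}. Imaginary roots need not be conjugate to simple ones, so we argue differently. We study the poles of \eqref{Df} and let $\lambda$ tend to infinity along a polar hyperplane. In the limit only $\g(\alpha)$ remains. An explicit element of $\UU\g(\alpha)$ then shows that the conditions with $r\in R_\alpha$ are necessary, and the symbols of singular vectors show that there are no others.

The completion, and the approach through poles and Verma modules, come from \cite{K84,G}. The recursion \eqref{rec} is an analogue of Harish-Chandra's recursion for spherical functions and of the equation in \cite{ABRR}. The sum \eqref{P} has the shape of Juhl's formula as presented in \cite{FG}. Conditions of the form \eqref{c1} also occur in the theory of Baker--Akhiezer functions \cite{VSC}.

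\subsection{Outline of paper}
Section~\ref{s2} treats restricted roots, and Section~\ref{s3} proves Theorem~\ref{cent}. Section~\ref{s4} contains the rank-one computations, and Section~\ref{s5} proves Theorem~\ref{main}. Ghost distributions are the subject of Section~\ref{s6}.

\section{Supersymmetric pairs and restricted root systems}\label{s2}

\subsection{Kac--Moody superalgebras}
We assume that the Cartan matrix of $\g$ is symmetrizable, and that it and all its odd reflections are generalized Cartan matrices in the sense of \cite{HS}. Write $\h$, $\widetilde\Delta$, $\widetilde\Sigma$ and $\widetilde Q$ for the Cartan subalgebra, roots, simple roots and root lattice, and $\g^\gamma$ for the root spaces. Let $h_\gamma\in\h$ correspond to $\gamma$ under the form. Real roots have multiplicity one. By \cite[Thm.~1.2]{HS} and \cite{vdL}, each indecomposable component is finite-dimensional, affine, or \emph{anisotropic}, that is, without isotropic simple roots.

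On an anisotropic component, scale the form so that the simple roots have positive norm. The denominator identity of \cite{K78} has the same sum side as that of the Kac--Moody Lie algebra with the same matrix. Let $m'$ denote the root multiplicities of that Lie algebra. Comparing products gives $\dim\g^{2\gamma}=m'(\gamma)+m'(2\gamma)$ for odd $\gamma$, and all other multiplicities agree. So \cite[Ch.~5]{K90} gives the following.
\begin{itemize}
\item[(A1)] The imaginary roots are those of norm $\le0$, and their nonzero multiples are roots. Two positive imaginary roots have product $\le0$. An isotropic root is conjugate to an imaginary root of an affine subdiagram.
\item[(A2)] If $\gamma$ is real, $\gamma'$ is a root and $(\gamma,\gamma')<0$, then $\gamma+\gamma'$ is a root or zero.
\item[(A3)] If $\gamma$ is odd and imaginary, then $\dim\g^{2\gamma}\ge2$.
\end{itemize}

For an affine component we read the following from the root tables and loop realizations in \cite{vdL}; see also \cite{R,Y}.
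\begin{itemize}
\item[(B1)] The imaginary roots are the nonzero multiples of a primitive $\delta\in\widetilde Q$. The real roots have finite image $\dot\Delta$ in $\dot Q=\widetilde Q/\Z\delta$. Every positive system of $\dot\Delta$ has a base which is a basis of $\dot Q$.
\item[(B2)] If there is an isotropic simple root and $\gamma$ is real, then $\{j:\gamma+j\delta\in\widetilde\Delta\}$ is $\Z$, $2\Z$ or $4\Z$.
\item[(B3)] If $\gamma$ is real and isotropic, and $j\delta-\gamma$ is a root, then $[\g^\gamma,\g^{j\delta-\gamma}]\ne0$.
\item[(B4)] If $\gamma$ is odd and imaginary, then $\dim\g^\gamma=1$ and $[\g^\gamma,\g^\gamma]\ne0$.
\end{itemize}
In (B3) the bracket is a power of $t$ times a coroot, or times a diagonal matrix with four nonzero entries. Such a matrix can be scalar only in $\mathfrak{sl}(2|2)$, which does not occur among the twisted types. In (B4) the type is $A(2k,2l)^{(4)}$. There the root vector is $(E_{ab}+cE_{ba})t^j$ with $c\neq0$, and its square is $c(E_{aa}+E_{bb})t^{2j}$.

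\subsection{Iwasawa decomposition}
Let $\theta$ be an involution preserving $\h$ and the form. Write $\g=\k\oplus\p$ for its eigenspaces and put $\a=\h\cap\p$. We assume that some $X\subseteq\widetilde\Sigma$ gives a parabolic decomposition $\g=\n^-\oplus\c\oplus\n$, in which $\c$ is the centralizer of $\a$ and
\begin{equation}\label{iw}
\dim\c<\infty,\qquad \c=\m\oplus\a\ \text{ with }\m\subseteq\k,\qquad\theta\n=\n^-.
\end{equation}
Then $\g=\k\oplus\a\oplus\n$. In finite dimension this is the assumption of \cite{RSSS}, once a compatible base is chosen. For Lie algebras it is the setting of involutions of the second kind \cite{KW}.

Put $\sigma=-\theta$ on $\h^*$. We identify $\a^*$ with the fixed space of $\sigma$, so that restriction is $(1+\sigma)/2$. A root is \emph{above} $\beta\in\Delta$ if it restricts to $\beta$. The form $B(u,v)=(u,\theta v)$ is nondegenerate and supersymmetric on each $\g_\beta$, and pairs $\g^\gamma$ with $\g^{\sigma\gamma}$. In particular, an odd root of multiplicity one is not fixed by $\sigma$.

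\begin{lemma}\label{sat}
The distinct restrictions of the roots in $\widetilde\Sigma\setminus X$ form a linearly independent set $\Sigma$. The kernel of $\widetilde Q\to Q$ is $\Z X+(1+\theta)\widetilde Q$. Every $\g_\beta$ is finite-dimensional.
\end{lemma}
\begin{proof}
The map $\sigma$ is $-1$ on $X$ and preserves the positive roots outside $\Z X$. Hence it permutes the basis $\widetilde\Sigma\setminus X$ of $\widetilde Q/\Z X$. The first two claims follow by reading the equation $\eta+\sigma\eta=0$ modulo $X$. If $\gamma$ is above $\beta\in\Delta^+$, then $\gamma$ and $2\beta-\gamma$ are both positive roots, which leaves finitely many $\gamma$.
\end{proof}

\begin{lemma}\label{psi}
There is an automorphism $\psi$ of $\g$ which preserves the form, commutes with $\theta$, and acts as $-\theta$ on $\h$.
\end{lemma}
\begin{proof}
Let $\psi_0$ be the product of $\theta$ and the Chevalley automorphism. It preserves $\m=\c\cap\a^\perp$. So $g=\theta\psi_0^{-1}\theta\psi_0$ is trivial on $\c$, and acts on the root spaces by a character $\chi$ of $\widetilde Q$ which is trivial on $X$. Since $\theta g\theta=g^{-1}$, we have $\chi\circ\sigma=\chi$. By Lemma~\ref{sat}, $\chi$ factors through $Q$. Let $s$ be the automorphism given by a character of $Q$ with square $\chi^{-1}$. For $\psi=\psi_0s$ we get $\theta\psi^{-1}\theta\psi=sgs=1$.
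\end{proof}

\subsection{Rank-one subalgebras}
For primitive $\alpha\in Q_+$ put $\n(\alpha)=\n\cap\g(\alpha)$. A root is supported on one component, so in the next statement we may assume that $\theta$ permutes the components transitively.

\begin{prop}\label{roots}
Let $\alpha\in Q_+$ be primitive, with $\n(\alpha)\ne0$.
\begin{enumerate}
\item We have $\alpha\in\Delta$.
\item If $\alpha$ has type II or III, then the roots above $\alpha$ have multiplicity one and $\n(\alpha)=\g_\alpha\oplus[\g_\alpha,\g_\alpha]$. In type III, $(\alpha,\alpha)\neq0$.
\item If $\dim\g(\alpha)=\infty$, then either $\g$ is anisotropic and $(\alpha,\alpha)\le0$, or the components are affine, $(\alpha,\alpha)=0$, and $\gamma+\sigma\gamma\in\Z\delta$ for every real root $\gamma$ above $\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
We will see that a finite-dimensional $\g(\alpha)$ is isomorphic, together with $\theta$, to a standard Levi subalgebra for which $\alpha$ is the only restricted simple root. Then $\g_\alpha$ generates $\n(\alpha)$, and there are no imaginary roots. The list of finite-dimensional rank-one pairs \cite[Lem.~4.5]{RSSS} shows that $3\alpha\notin\Delta$, and that $\alpha$ is isotropic only for $\mathfrak{gl}(1|1)\times\mathfrak{gl}(1|1)$, where $2\alpha\notin\Delta$ and $n_\alpha=1$. This gives (2).

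\emph{Finite and affine types.} Suppose that $\g$ is finite-dimensional, or that it is affine and $\alpha$ is not proportional to $\delta|_\a$. Choose a homomorphism $\varphi:Q\to\mathbb R$ with kernel $\Z\alpha$, positive on $\delta|_\a$ in the affine case. Call a root \emph{good} if $\varphi$ is positive on its restriction, or if $\varphi$ vanishes there and the root is positive. Only finitely many positive roots are not good. If there is one, then there is a simple one, and the even or odd reflection in it lowers their number. So the good roots are the positive roots of another base. This base satisfies \eqref{iw}, and $\varphi\ge0$ on it. Thus $\g(\alpha)$ is a finite-dimensional standard Levi subalgebra. The new restricted simple roots form a basis of $Q$, so the one in $\Z\alpha$ is $\alpha$.

Now let $\g$ be affine with an isotropic simple root, and let $\alpha$ be proportional to $\delta|_\a$. If $\theta$ exchanges two components, then $\alpha=\delta|_\a$ and the roots above it are imaginary. Otherwise $\sigma\delta=\delta$, because $\dim\m<\infty$. Write $\alpha=\eta|_\a$ with $\eta\in\widetilde Q$. Then $2\alpha=\eta+\sigma\eta\in\Z\delta$, which proves (3) and shows that $\alpha$ is $\delta$ or $\delta/2$.

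Suppose that $\alpha=\delta/2$. The class of $\eta$ in $\dot Q$ is fixed by $\theta$. Choose a positive system of $\dot\Delta$ in which $\sigma$ preserves the positive roots not fixed by $\theta$. By (B1) and the proof of Lemma~\ref{sat}, the class of $\eta$ lies in the span of $(1+\theta)\dot Q$ and the $\theta$-fixed elements of $\dot\Delta$. Hence some real root $\gamma$ restricts to $j\delta/2$ with $j$ odd. As $\theta\gamma=\gamma-j\delta$ is a root, (B2) shows that $\gamma+\Z\delta\subset\widetilde\Delta$. So $\delta/2\in\Delta$.

\emph{Anisotropic type.} Let $\gamma,\gamma'$ be roots above distinct $\beta,\beta'\in\Sigma$. Their difference is not a root, so $(\gamma,\gamma')\le0$ by (A1) and (A2). Since $2(\beta,\beta')=(\gamma,\gamma')+(\sigma\gamma,\gamma')$, we get $(\beta,\beta')\le0$. If $(\beta,\beta')=0$, all these products vanish. By integrability the simple root vectors in $\g_\beta$ then commute with $\g_{\beta'}$. They generate $\g_\beta$ over $\m$, so $[\g_\beta,\g_{\beta'}]=0$. Therefore restricted roots have connected support in the graph joining non-orthogonal elements of $\Sigma$. Applying (A2) to a simple root above $\beta$, or to its image under $\sigma$, we also get
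\begin{equation}\label{string}
\eta\in\Delta^+,\quad\beta\in\Sigma,\quad(\eta,\beta)<0\quad\Longrightarrow\quad\eta+\beta\in\Delta .
\end{equation}

A root $\gamma$ above $\beta\in\Delta^+$ satisfies $(\gamma,\gamma)+(\gamma,\sigma\gamma)=2(\beta,\beta)$. If $(\beta,\beta)>0$, then $\gamma$ is real by (A1). If $(\beta,\beta)\le0$, then $\gamma$ or, by (A2), $\gamma+\sigma\gamma$ is an imaginary root, so the corresponding rank-one subalgebra is infinite-dimensional.

For $\beta\in\Sigma$ with $(\beta,\beta)>0$, the Levi subalgebra $\g(\beta)$ thus has no imaginary roots. It is therefore finite-dimensional, and acts locally finitely on $\g$. Choose an even $z$ in $\g_\beta$ or $\g_{2\beta}$ with $B(z,z)\ne0$. Then $z$ and $\theta z$ generate an $\mathfrak{sl}(2)$ with coroot in $\a$. For a suitable scalar $c$, the automorphism $\exp(c\,\ad(z+\theta z))$ commutes with $\theta$ and induces the reflection $r_\beta$ on $\a^*$.

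If $\alpha\notin\Sigma$ and $(\alpha,\beta)>0$ for some $\beta\in\Sigma$, then $(\beta,\beta)>0$, and $r_\beta$ lowers the height of $\alpha$. So we may assume that $\alpha\in\Sigma$, or that $(\alpha,\beta)\le0$ for all $\beta\in\Sigma$. It remains to prove (1) in the second case, which we do as in \cite[Lem.~5.3]{K90}.

The support of $\alpha$ is connected. Let $\eta\le\alpha$ be maximal in $\Delta^+$, and suppose that $\eta'=\alpha-\eta\ne0$. For $\beta\in S=\supp\eta'$ we have $(\eta,\beta)\ge0$ by \eqref{string}, and so $(\eta',\beta)\le0$. Connectedness gives $\supp\eta=\supp\alpha$. Let $\eta_S$ be the part of $\eta$ supported on $S$. Then $(\eta_S,\beta)\ge(\eta,\beta)\ge0$ for $\beta\in S$, so $0\le(\eta_S,\eta')\le0$. Hence all these inequalities are equalities. It follows that $S=\supp\alpha$, and that $\eta$ and $\eta'$ are positive null vectors for the Gram matrix of $S$. By the Perron--Frobenius theorem they are proportional, which contradicts the primitivity of $\alpha$.
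\end{proof}

\section{The Harish-Chandra projection and the Laplacian}\label{s3}

\subsection{Completed distributions}
Let $\rho$ be the restriction to $\a$ of a Weyl vector of $\g$. We regard $h\in\a$ as the function $\lambda\mapsto(\lambda+\rho)(h)$. The space $\UU_\FF=\FF\otimes_{S(\a)}\UU\g$ is an algebra, with $f\,u=u\,f(\,\cdot+\nu)$ for $u$ of weight $\nu$. The same rule makes $\DD_\FF$ an algebra, and $hc$ is a homomorphism. We always write functions on the right.

By the PBW theorem, both $\UU_\FF/\UU_\FF\k$ and the universal Verma module $\UU_\FF/\UU_\FF(\m\oplus\n^-)$ are identified with $\bigoplus_\nu\UU(\n)_\nu\otimes\FF$. Denote the two actions of $\g$ by $\cdot$ and $*$. They agree on $\c\oplus\n$, and $*$ commutes with right multiplication by $\FF$. Let $y\in\g_{-\beta}$ with $\beta\in\Delta^+$, and let $u\in\UU(\n)_\nu$. Moving $y$ to the right and using $y'\equiv-\theta y'$ modulo $\k$ gives
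\begin{equation}\label{act}
y\cdot uf=y*uf+(\text{terms of weight}>\nu-\beta,\text{ involving translates of }f).
\end{equation}
So both actions extend to $\DD_\FF$. By definition $\ZZ_\FF$ is the space of $\k$-invariants for the action $\cdot$. We write $M(\lambda)$ for the specialization of the universal Verma module at $\lambda$.

The same definitions apply to $K=\C(\a^*)$ and to $\FF'=\FF\otimes_{S(\a)}K$. We have $\ZZ_\FF=\ZZ_{\FF'}\cap\DD_\FF$.

\subsection{The spherical vector}
For $\beta\in\Delta^+$ choose bases $e_{\beta,i}$ of $\g_\beta$ and $e^{\beta,i}$ of $\g_{-\beta}$ with $(e^{\beta,i},e_{\beta,j})=\delta_{ij}$. Up to an additive constant, the Casimir operator \cite{K78,K90} is
\[
\Omega=q+\Omega_\m+2\sum_{\beta,i}e_{\beta,i}\,e^{\beta,i},\qquad\Omega_\m\in\UU(\m)\m .
\]
It commutes with $\g$ on the Verma module, so $\Omega*v=vq$. Put
\[
C_\beta=\sum_ie_{\beta,i}\,\theta(e^{\beta,i}),\qquad V_\beta=-2C_\beta,\qquad L=q+\sum_\beta V_\beta,
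\]
and $V_\beta=C_\beta=0$ for $\beta\notin\Delta$. Thus $C_\beta$ is the quadratic element dual to $B$, and $\Omega$ acts as $L$ on $\k$-invariant vectors. Let $\VV\subset\UU(\n)$ be the subalgebra generated by the $C_\beta$. Its elements commute with $\m$ and are fixed by $\psi$.

\begin{lemma}\label{xi}
There is a unique $\Xi\in\DD_K$ with $\Xi_0=1$ and $L\Xi=\Xi q$. The $\k$-invariants of $(\DD_{\FF'},*)$ are the elements of $\Xi\FF'$.
\end{lemma}
\begin{proof}
The equation $Lv=vq$ reads
\begin{equation}\label{rec}
\big(q(\lambda)-q(\lambda+\nu)\big)v_\nu=\sum_\beta V_\beta\,v_{\nu-2\beta}.
\end{equation}
For $\nu\ne0$ the factor on the left has degree one. So $\Xi$ exists, and the solutions are $v=\Xi v_0$. Every invariant is a solution. It remains to find an invariant in $\DD_K$ with $v_0=1$.

Suppose that a nonzero vector of weight $\nu>0$ is killed by $\n^-$. Then $q(\lambda)-q(\lambda+\nu)$ is an eigenvalue of $\Omega_\m$ on $\UU(\n)_\nu$. This is impossible, since $\Omega_\m$ acts by a complex matrix. Hence the natural map from $(\DD_K,*)$ to the coinduced module $\operatorname{Hom}_{\UU(\c\oplus\n)}(\UU\g,K)$ is injective. It is bijective by comparing dimensions in each weight. Since $\g=\k+(\c\oplus\n)$ and $\k\cap(\c\oplus\n)=\m$, the coinduced module contains a $\k$-invariant with value $1$ at $1$.
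\end{proof}

\begin{proof}[Proof of Theorem~\ref{cent}]
Since $\Xi$ is a $\k$-invariant unit, $D\mapsto D\Xi$ is an isomorphism of $\g$-modules $(\DD_{\FF'},\cdot)\to(\DD_{\FF'},*)$. Therefore $\ZZ_{\FF'}=\Xi\FF'\Xi^{-1}$. The centralizer of $q$ in $\DD_{\FF'}$ is $\FF'$, and $L=\Xi q\Xi^{-1}$. So $\ZZ_{\FF'}$ is the centralizer of $L$, and $hc:\ZZ_{\FF'}\to\FF'$ is bijective. The identity
\[
\big(q(\lambda_p)-q(\lambda_0)\big)f[\lambda_0,\dots,\lambda_p]=f[\lambda_1,\dots,\lambda_p]-f[\lambda_0,\dots,\lambda_{p-1}]
\]
says that \eqref{Df} commutes with $L$. Hence $D_f=\Xi f\Xi^{-1}$ for every $f\in\FF'$.
\end{proof}

To prove Theorem~\ref{main}, we must now show that for $f\in\FF$ the element $D_f$ has no poles exactly when $f\in J_\FF$.

\section{Rank-one computations}\label{s4}

Fix a primitive $\alpha\in Q_+$ and an integer $r\ge1$, and write $n=n_\alpha$. Put $\nu=2r\alpha$, and let $H_\nu$ be the hyperplane $q(\lambda+\nu)=q(\lambda)$, that is, $(\lambda+r\alpha,\alpha)=0$. Choose $\zeta\in\a^*$ with $(\zeta,\alpha)=0$ and $(\zeta,\eta)\ne0$ for all $\eta\in Q\setminus\Z\alpha$. We will use a line $\lambda^\circ+t\zeta$ in $H_\nu$.

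\subsection{The elements $P_{\alpha,r}$}
If $(\alpha,\alpha)=0$, put $P_{\alpha,r}=V_\alpha^r$. Otherwise put
\begin{equation}\label{P}
P_{\alpha,r}=\sum_{0=s_0<\dots<s_p=r}\frac{V_{(s_p-s_{p-1})\alpha}\cdots V_{(s_1-s_0)\alpha}}{\prod_{0<i<p}4s_i(r-s_i)(\alpha,\alpha)} .
\end{equation}

Suppose that $\g_\alpha$ is purely odd, and let $z\in\g_{2\alpha}$ be even. Define an operator on $\g_\alpha$ by $\Gamma_zu=[z,\theta u]$. The form $B(\Gamma_zu,v)=B(z,[u,v])$ is symmetric. Let $\Cl_z$ be the Clifford algebra of $\g_\alpha$ with relations $uv+vu=B(\Gamma_zu,v)$. There is a homomorphism $\pi_z:\UU(\n(\alpha))\to\Cl_z$ which is the identity on $\g_\alpha$, equals $B(z,-)$ on $\g_{2\alpha}$, and kills $\g_{j\alpha}$ for $j\ge3$. With $c=\pi_z(C_\alpha)$ we have
\begin{equation}\label{cl}
\pi_z(C_{2\alpha})=B(z,z),\qquad[c,u]=-2\Gamma_zu\quad(u\in\g_\alpha).
\end{equation}

\begin{lemma}\label{syl}
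Let $(\alpha,\alpha)\ne0$ and $\kappa^2=2(\alpha,\alpha)B(z,z)$. Then $\pi_z(P_{\alpha,r})$ is a nonzero multiple of $\prod_{i=0}^{r-1}(c-(r-1-2i)\kappa)$. If $P_{\alpha,r}=0$ and $\kappa\ne0$, then $\Gamma_z$ is invertible and its eigenvalues lie in $\Z\kappa$.
\end{lemma}
\begin{proof}
Only steps of length one or two in \eqref{P} survive. After clearing denominators we obtain a nonzero multiple of $p_r$, where $p_0=1$, $p_1=c$ and
\[
p_j=c\,p_{j-1}-(j-1)(r-j+1)\kappa^2p_{j-2}.
\]
So $p_r$ is the characteristic polynomial, evaluated at $c$, of $\kappa(e+f)$ in the $r$-dimensional simple $\mathfrak{sl}(2)$-module. This gives the product.

If the product vanishes and $\kappa\ne0$, then $c$ is semisimple, with eigenvalues congruent modulo $2\Z\kappa$. By \eqref{cl}, $\Gamma_z$ is semisimple with eigenvalues in $\Z\kappa$. The orthogonal decomposition $\g_\alpha=\ker\Gamma_z\oplus\operatorname{im}\Gamma_z$ gives $\Cl_z=\bigwedge(\ker\Gamma_z)\otimes\Cl'$ and $c=c_0\otimes1+1\otimes c'$. If $\ker\Gamma_z\ne0$, then $c_0$ is a nonzero nilpotent element, and $c$ is not semisimple.
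\end{proof}

In type III we have $\g_{3\alpha}=0$ and $[z,\theta z]=B(z,z)h_{2\alpha}$. Hence $\Gamma_z^2u=[z,[\theta z,u]]=[[z,\theta z],u]$, that is,
\begin{equation}\label{gam}
\Gamma_z^2=2(\alpha,\alpha)B(z,z)=\kappa^2 .
\end{equation}

\begin{prop}\label{nonzero}
If $\alpha\in\Delta$ and $r\in R_\alpha$, then $P_{\alpha,r}\ne0$.
\end{prop}
\begin{proof}
The PBW symbol of $P_{\alpha,r}$ in degree $2r$ is a nonzero multiple of $C_\alpha^r\in S(\g_\alpha)$. This is nonzero if $(\g_\alpha)_{\bar0}\ne0$ or $r\le n$. So we may assume that $\g_\alpha$ is purely odd and that $\alpha$ is not of type II.

In type III, choose $z$ with $\kappa\ne0$. By \eqref{gam}, the two eigenspaces of $\Gamma_z$ are Lagrangian for $B$. In dual bases of them we have $c=\sum_{i=1}^n(x_iy_i-y_ix_i)$ and $x_iy_i+y_ix_i=-\kappa$. So $-n\kappa$ is an eigenvalue of $c$ on the spinor module. By Lemma~\ref{syl}, $P_{\alpha,r}\ne0$ when $r\equiv n\pmod 2$.

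It remains to treat $\dim\g(\alpha)=\infty$. There are finitely many roots above $\alpha$, and $\sigma$ permutes them. So we can choose one, $\gamma=\alpha+\mu$, such that $\mu=0$ or neither of $\alpha\pm3\mu$ is a root. If $\mu\ne0$, this gives
\begin{equation}\label{ext}
\Gamma_{z_1}\g^\gamma=0=\Gamma_{z_2}\g^{\sigma\gamma}\qquad(z_1\in\g^{2\gamma},\ z_2\in\g^{2\sigma\gamma}).
\end{equation}
Choose $x\in\g^\gamma$ and $y\in\g^{\sigma\gamma}$ with $B(y,x)=1$, and put $w=[x,x]+[y,y]$. We have $[[x,x],\theta x]=[[y,y],\theta y]=0$. For $\mu\ne0$ this is \eqref{ext}, and for $\mu=0$ it holds because $[x,\theta x]=B(x,x)h_\gamma=0$, and likewise for $y$. Using $[[x,x],v]=2[x,[x,v]]$ we find
\begin{equation}\label{w}
\Gamma_wx=-2(\gamma,\gamma)y,\qquad\Gamma_wy=2(\gamma,\gamma)x,\qquad B(w,w)=-4(\gamma,\gamma).
\end{equation}

\emph{Suppose that $(\alpha,\alpha)=0$.} By \eqref{cl} it suffices to find $z$ for which $\Gamma_z$ is not nilpotent. If $(\gamma,\gamma)\ne0$, take $z=w$. Let $\gamma$ be isotropic. By (A1) and (B4) it has multiplicity one, so $\mu\ne0$. If $\gamma$ is real, then $[x,y]\ne0$ by Proposition~\ref{roots}(3) and (B3). Choose $z\in\g^{2\alpha}$ with $B(z,[x,y])\ne0$; then $\Gamma_zx$ is a nonzero multiple of $x$. If $\gamma$ is imaginary, then $[x,x]$ and $[y,y]$ are nonzero by (A1) and (B4). Choose $z_1,z_2$ as in \eqref{ext} with $B(z_1,[y,y])\ne0\ne B(z_2,[x,x])$. Then $\Gamma_{z_1+z_2}$ maps each of the lines $\C x$ and $\C y$ onto the other.

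\emph{Suppose that $(\alpha,\alpha)\ne0$ and $P_{\alpha,r}=0$.} By Proposition~\ref{roots}(3), we are in the anisotropic case and $(\alpha,\alpha)<0$. If $(\gamma,\gamma)\ne0$, then \eqref{w} gives $\Gamma_w^2x=(\gamma,\gamma)B(w,w)x$. By Lemma~\ref{syl}, $(\gamma,\gamma)=2j^2(\alpha,\alpha)$ for some integer $j$. This excludes real $\gamma$, and it excludes $\gamma=\alpha$. So $\gamma$ is imaginary and $\mu\ne0$.

By (A3), $\dim\g^{2\gamma}\ge2$. The determinant of $\Gamma_{z_1}:\g^{\sigma\gamma}\to\g^\gamma$ therefore vanishes at some nonzero $z_1\in\g^{2\gamma}$. Choose $z_2\in\g^{2\sigma\gamma}$ with $B(z_1,z_2)\ne0$, and put $z=z_1+z_2$. Then $B(z,z)\ne0$, while $\Gamma_z$ is singular by \eqref{ext}. This contradicts Lemma~\ref{syl}.
\end{proof}

\subsection{Singular vectors}

\begin{prop}\label{sing}
Suppose that, for all $\lambda$ in a nonempty open subset of $H_\nu$, some nonzero element of $\VV_\nu\subset M(\lambda)$ is killed by $\n^-$. Then $\alpha\in\Delta$ and $r\in R_\alpha$.
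\end{prop}
\begin{proof}
The hypothesis is a rank condition on a polynomial matrix, so it holds on all of $H_\nu$. Hence there is a nonzero $s\in\VV_\nu[t]$ such that $s(t)$ is killed by $\n^-$ in $M(\lambda^\circ+t\zeta)$. Filter $\UU(\n)[t]$ by giving $t$ degree $3$ and $\n$ degree $2$. Let $\Phi\in S(\n)[t]$ be the symbol of $s$.

Let $y\in\g_{-\beta}$. Its action on a product of root vectors is a sum over the nonempty sets of factors with which $y$ is bracketed. The iterated bracket is moved to the right, where only its components in $\a$ and $\n$ survive. Terms involving $k\ge2$ factors change the degree by at most $3-2k<0$. Among the terms involving one factor $e$, two kinds remain. The substitution $e\mapsto-t(\zeta,\beta)(y,e)$ has degree $1$, and the substitution of the $\n$-component $[y,e]_\n$ for $e$ has degree $0$.

Taking $\beta\notin\Z\alpha$ shows that $\Phi$ involves only $\n(\alpha)$. Taking $\beta=\alpha$ shows that $\Phi$ is killed by the derivations $e\mapsto[y,e]_\n$ for $y\in\g_{-\alpha}$. Replace $\Phi$ by a nonzero coefficient of a power of $t$. We obtain a nonzero homogeneous $\Phi\in S(\n(\alpha))_\nu$, invariant under $\m$, under $\psi$ and under these derivations.

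In particular $\n(\alpha)\neq0$, so $\alpha\in\Delta$ by Proposition~\ref{roots}. In type I there is nothing more to prove. In type II, $S(\n(\alpha))_\nu=\bigwedge^{2r}\g_\alpha$, so $r\le n$.

Let $\alpha$ have type III, and let $r>n$. We must show that $r-n$ is even. We have $\Phi\in\bigwedge^{2j}\g_\alpha\otimes S^{r-j}\g_{2\alpha}$ for some $j\le n$. By \eqref{gam}, there is an orthogonal basis $z_1,\dots,z_d$ of $\g_{2\alpha}$ such that the operators $\Gamma_a=\Gamma_{z_a}$ anticommute and have square $1$. For $a\ne b$, the element $[z_a,\theta z_b]$ lies in $\m$ and acts on $\g_\alpha$ as $\Gamma_a\Gamma_b$. These elements give an action of $\mathfrak{so}(d)$, standard on $\g_{2\alpha}$. Each of them has eigenvalues $\pm\sqrt{-1}$ on $\g_\alpha$, with equal multiplicities, and nonzero eigenvalues $\pm2\sqrt{-1}$ on $\g_{2\alpha}$.

\emph{The case $j<n$ is impossible.} Write $\partial_a=\partial/\partial z_a$. Invariance under the derivations says that $\sum_a(\Gamma_au)\,\partial_a\Phi=0$ for all $u\in\g_\alpha$. Replace $u$ by $\Gamma_bu$, apply $\partial_b$, and sum over $b$. This gives $u\sum_a\partial_a^2\Phi=0$ for all $u$. Since $j<n$, it follows that $\Phi$ is harmonic in $z$, of degree $r-j\ge2$. This is absurd for $d=1$. For $d\ge2$, some irreducible constituent of the harmonics of degree $r-j$ must occur in the dual of $\bigwedge^{2j}\g_\alpha$. On such a constituent $[z_1,\theta z_2]$ has an eigenvalue of modulus $2(r-j)$. On $\bigwedge^{2j}\g_\alpha$ its eigenvalues have modulus at most $2(n-j)$, a contradiction.

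So $\Phi$ is the product of a generator of $\bigwedge^{2n}\g_\alpha$ and a polynomial of degree $r-n$ in $z$. The generator is invariant under $\m$ and $\psi$, because they preserve $B$. If $d\ge2$, the polynomial is $\mathfrak{so}(d)$-invariant, so its degree is even. If $d=1$, Proposition~\ref{roots}(2) gives $z_1=[x,y]$, where $x$ and $y$ span distinct root spaces $\g^\gamma$ and $\g^{\sigma\gamma}$. Then $\psi x=ay$ and $\psi y=bx$ for scalars $a,b$. Since $\psi$ preserves the skew form $B$, we have $ab=-1$. Hence $\psi z_1=-z_1$, and again $r-n$ is even.
\end{proof}

\section{Invariant distributions}\label{s5}

\subsection{Polar parts}
Keep the notation of Section~\ref{s4}. Let $f\in\FF$ and $D=D_f$. We write $\equiv$ for equality modulo terms without a pole along $H_\nu$. Call a $\UU(\n)$-valued rational function \emph{admissible} if it has no pole along $H_\nu$ and tends to $P_{\alpha,r}$ on the line $\lambda^\circ+t\zeta$ as $t\to\infty$.

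\begin{lemma}\label{non}
Let $(\alpha,\alpha)\ne0$, and suppose that $D_\eta$ has no poles for $\eta<\nu$. Then, for an admissible function $P$,
\[
D_\nu\equiv P(\lambda)\,\frac{f(\lambda+\nu)-f(\lambda)}{q(\lambda+\nu)-q(\lambda)} .
\]
\end{lemma}
\begin{proof}
By \eqref{rec}, $\Xi_\eta$ has no pole along $H_\nu$ for $\eta<\nu$. The component of weight $\nu$ of the equation $D\Xi=\Xi f$ thus gives $D_\nu\equiv\Xi_\nu\,(f(\lambda)-f(\lambda+\nu))$. Iterating \eqref{rec}, we find
\[
P:=\big(q(\lambda)-q(\lambda+\nu)\big)\Xi_\nu=\sum_{2(\beta_1+\dots+\beta_p)=\nu}\frac{V_{\beta_p}\cdots V_{\beta_1}}{\prod_{0<i<p}(q(\lambda)-q(\lambda_i))}.
\]
On our line, a factor of the denominator has degree one in $t$ unless $\lambda_i=\lambda+2s\alpha$ for an integer $s$. In that case it equals $4s(r-s)(\alpha,\alpha)$. So the limit is \eqref{P}.
\end{proof}

\begin{lemma}\label{iso}
Let $(\alpha,\alpha)=0$, and suppose that $f$ satisfies \eqref{c2} in all orders less than $r$. Put $\epsilon=(\lambda,\alpha)$ and $Tf(\lambda)=f(\lambda+2\alpha)$. Then, for an admissible function $P$,
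\[
D_\nu\equiv P(\lambda)\,\frac{(T-1)^rf}{r!\,(4\epsilon)^r}.
\]
\end{lemma}
\begin{proof}
Here $H_\nu=\{\epsilon=0\}$. Consider a sequence $\lambda_0,\dots,\lambda_p$ from $\lambda$ to $\lambda+\nu$ occurring in \eqref{Df}. Divide it into classes by the restriction of $q(\lambda_i)$ to $H_\nu$. Within a class the points differ by multiples $2j\alpha$, and the values of $q$ differ by $4j\epsilon$. A class has at most $r+1$ points, with equality only for the class $E_0=\{\lambda+2j\alpha:0\le j\le r\}$.

For a class $E$ put $g_E=\prod_{\lambda_j\notin E}(q-q(\lambda_j))^{-1}$. Then $f[\lambda_0,\dots,\lambda_p]=\sum_E(fg_E)[E]$. The divided differences of $g_E$ on subsets of $E$ have no pole along $H_\nu$. By the Leibniz rule, it is enough to examine those of $f$.

On $k+1$ points $\lambda'+2j_i\alpha$ of one class, the divided difference of $f$ is
\[
(4\epsilon)^{-k}\sum_i\frac{T^{j_i}f(\lambda')}{\prod_{l\ne i}(j_i-j_l)} .
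\]
The polynomial in $T$ appearing here is divisible by $(T-1)^k$. So there is no pole when $k<r$.

Hence only sequences containing $E_0$ contribute. Each contributes its word in the $V_\beta$ times $f[E_0]\,g_{E_0}(\lambda+\nu)$, and $f[E_0]=(T-1)^rf/(r!\,(4\epsilon)^r)$. On our line $g_{E_0}(\lambda+\nu)$ tends to zero, unless the sequence is $E_0$ itself. That sequence has the word $V_\alpha^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Theorem~\ref{cent}, $hc$ is an injective homomorphism on $\ZZ_\FF$. Its image consists of the $f\in\FF$ for which $D=D_f$ has no poles.

Suppose that $D$ has no poles. Let $\alpha$ be a primitive root and let $r\in R_\alpha$. By Proposition~\ref{nonzero}, an admissible function does not vanish identically on $H_\nu$. If $(\alpha,\alpha)\ne0$, Lemma~\ref{non} gives $f(\lambda+\nu)=f(\lambda)$ on $H_\nu\cap Y$, which is \eqref{c1}. If $(\alpha,\alpha)=0$, then $R_\alpha$ is an initial segment of the positive integers, by Proposition~\ref{roots}(2). Lemma~\ref{iso} gives \eqref{c2} by induction on $r$. So $f\in J_\FF$.

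Conversely, let $f\in J_\FF$, and suppose that $\nu$ is minimal such that $D_\nu$ has a pole. By \eqref{Df}, $\nu\in2Q_+$, so $\nu=2r\alpha$ with $\alpha$ primitive and $r\geq1$. Since $D$ commutes with $L$, the function
\[
s=\big(q(\lambda+\nu)-q(\lambda)\big)D_\nu
\]
has no poles. It takes values in $\VV_\nu$, and it is not identically zero on $H_\nu\cap Y$.

Let $y\in\g_{-\beta}$ with $\beta\in\Delta^+$. Take the component of weight $\nu-\beta$ in $(y+\theta y)\cdot D=0$. By \eqref{act} and the minimality of $\nu$, the element $y*D_\nu$ has no poles. So $s(\lambda)$ is killed by $\n^-$ in $M(\lambda)$ for $\lambda\in H_\nu\cap Y$. Proposition~\ref{sing} now shows that $\alpha\in\Delta$ and $r\in R_\alpha$. Since $f\in J_\FF$, Lemma~\ref{non} or Lemma~\ref{iso} shows that $D_\nu$ has no pole along $H_\nu$. This is a contradiction. \qed

\subsection{The finite-dimensional case}

\begin{cor}\label{fd}
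Let $\dim\g<\infty$. Then $\ZZ_{S(\a)}=(\UU\g/(\UU\g)\k)^\k$, and this algebra is the centralizer of $L$ in $\UU(\a\oplus\n)$. Its image is the algebra of Weyl group invariant polynomials such that $f(\lambda+r\alpha)=f(\lambda-r\alpha)$ whenever $\alpha$ is singular, $(\lambda,\alpha)=0$ and $1\le r\le n_\alpha$.
\end{cor}
\begin{proof}
For a polynomial $f$, the rational function $f[\lambda_0,\dots,\lambda_p]$ has degree at most $\deg f-p$. As $\Delta$ is finite, $(D_f)_\nu$ has negative degree for almost all $\nu$. If these components are polynomials, they vanish. This proves the first statement.

A root of type I or III is non-isotropic and has infinite $R_\alpha$. For a polynomial, \eqref{c1} is then equivalent to $r_\alpha$-invariance. An isotropic root has $n_\alpha=1$, and \eqref{c2} takes the stated form.
\end{proof}

The description of the image in this corollary is \cite[Thm.~1.1]{RSSS}. The map $hc$ used there differs from ours by $\lambda\mapsto-\lambda$, which preserves all the conditions.

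\section{Ghost distributions}\label{s6}

Let $\k'=\k_{\bar0}\oplus\p_{\bar1}$. Following \cite{RSSS}, call the pair \emph{interlacing} if $\exp(\ad h)\k=\k'$ for some $h\in\a$. In that case each $\g_\beta$ has a single parity $|\beta|$, and $e^{2\beta(h)}=(-1)^{|\beta|}$. The \emph{completed ghost distributions} are the elements of $\DD_\FF^{\,\k'}$.

\begin{cor}\label{ghost}
Let $(\g,\k)$ be interlacing, and let $\FF$ be the algebra of holomorphic functions on $Y$. Then $\DD_\FF^{\,\k'}=e^h\ZZ_\FF$, and $hc$ maps this space bijectively onto $e^hJ_\FF$. If $\dim\g<\infty$ and $Y=\a^*$, then $(\UU\g/(\UU\g)\k)^{\k'}$ corresponds to the polynomials in $e^hJ_\FF$.
\end{cor}
\begin{proof}
Conjugation by the unit $e^h\in\UU_\FF$ induces $\exp(\ad h)$ on $\g$. So left multiplication by $e^h$ carries the $\k$-invariants onto the $\k'$-invariants, and Theorem~\ref{main} applies.

Let $g=e^hf$ be a polynomial with $f\in J_\FF$. The coefficients of $e^hD_f$ are obtained from those in \eqref{Df} by replacing each $f(\lambda_i)$ with $\pm g(\lambda_i)$. They are therefore rational and holomorphic, hence polynomial. If $\dim\g<\infty$, almost all of them vanish, as in Corollary~\ref{fd}.
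\end{proof}

For non-isotropic $\alpha$, the conditions on $g\in e^hJ_\FF$ read
\[
g(\lambda+r\alpha)=(-1)^{r|\alpha|}g(\lambda-r\alpha)\qquad\text{for }(\lambda,\alpha)=0,\ r\in R_\alpha .
\]
Let $g$ be a polynomial and let $\alpha$ have type III. The values $r\equiv n_\alpha\pmod2$ give $g\circ r_\alpha=(-1)^{n_\alpha}g$, and the values $r\le n_\alpha$ give finitely many further equations. These are the two conditions attached to an odd regular root in \cite[Lem.~3.7]{RSSS}.

\end{document}
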